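\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\MP}{\mathrm{MP}}
\newcommand{\sY}{\mathsf Y}
\newcommand{\rk}[2]{[\![#1]\!]_{#2}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\title{\textbf{Eigenvalue distribution of nonlinear random matrices of growing depth}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the Gram matrix of the features of a random neural network with $L$ layers of width $n$, evaluated on $m\asymp n$ samples, when $L$ tends to infinity with $n$. The weights are i.i.d.\ and sub-Gaussian, and the class of activation functions contains $\tanh(\sigma x)$ for every $\sigma>0$. We find the limiting eigenvalue distribution in the three phases of the network. In the chaotic phase the result holds up to depth $e^{cn}$, and it contains the Mar\v{c}enko--Pastur invariance proved for fixed depth by Benigni and P\'ech\'e. At the edge of chaos the eigenvalues are of order $L^{-3}$ and follow a universal law with tail $x^{-1/2}$. In the ordered phase about $(1-\sigma^4)n$ eigenvalues detach, and the others follow this same heavy-tailed law with another shape parameter. The last two statements hold when $L\ll n^{2/3}$ and fail when $L\gg n^{2/3}$.
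\end{abstract}

\section{Introduction}

Neural networks owe much of their success to depth, whose effect remains hard to describe mathematically. A basic question is what a very deep network does to a large data set before training, while its weights are still random.

A feed-forward network sends an $n_0\times m$ data matrix through $L$ layers. Each layer multiplies by a weight matrix and applies an activation function $f$ entrywise. The $m\times m$ Gram matrix $K_L$ of the resulting features is called the conjugate kernel, and it governs the training of a linear readout. For instance, ridge regression with penalty $\lambda$ on independent standard targets has expected training error $\lambda^2m^{-1}\Tr(K_L+\lambda)^{-2}$. One therefore wants to know the empirical eigenvalue distribution (e.e.d.) of $K_L$ when $m$ is comparable to the width $n$.

The case of one layer was treated in \cite{PW17,LLC18}. Pennington and Worah \cite{PW17} predicted that some activations preserve the Mar\v{c}enko--Pastur law from layer to layer. Benigni and P\'ech\'e \cite{BP21} proved this for any fixed number of layers, without assuming Gaussian weights, and left open the case where this number grows. P\'ech\'e \cite{Pec19} identified the one-layer limit with that of a linear model with additive noise. For Gaussian weights, Fan and Wang \cite{FW20} showed that each layer acts on the limiting e.e.d.\ by an affine map followed by free multiplication with a Mar\v{c}enko--Pastur law. Rates were obtained in \cite{Cho23}, and there are now local results for one layer \cite{FMPW26,CL26}. In all these works the depth is fixed.

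Large depth has mostly been studied for a bounded number of samples. At infinite width one finds an ordered phase and a chaotic phase, separated by the edge of chaos \cite{PLR16,SGGS17,HDR19}. At the edge of chaos, finite-width corrections are governed by the ratio $L/n$ \cite{Han24}. Other works make the activation nearly linear as the depth grows \cite{LNR22,HJ26}. For networks with batch normalization, depth-uniform spectral bounds were derived in \cite{JDB23} from a mixing hypothesis.

In this paper we keep $f$ fixed, take $m\asymp n$ and let $L\to\infty$. We determine the limiting e.e.d.\ in the chaotic phase, at the edge of chaos and in the ordered phase. After a suitable normalization, the three limits solve the same equation
\begin{equation}\label{eq:perp}
\mu=\MP_\gamma\boxtimes(1+a\mu),
\end{equation}
with $a<1$, $a=1$ and $a>1$ respectively. Here $1+a\mu$ is the image of $\mu$ under $x\mapsto1+ax$. Equation \eqref{eq:perp} is the stationary form of the recursion of \cite{FW20}. For $a\le1$ its solution is a free perpetuity in the sense of Belinschi, Ko{\l}odziejek and Szpojankowski \cite{BKS25}, who also found the power tail of critical free perpetuities. Our contribution is to decide when the network actually follows this equation.

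Iterating a fixed-depth estimate does not answer that question. Errors accumulate, and outside the chaotic phase the typical eigenvalue is smaller than the mean eigenvalue by a factor $L^{-2}$ or $e^{-cL}$. In fact the equation stops being correct at depth $n^{2/3}$, well before the depth $n$ suggested by the theory for few samples. After $L$ nearly linear layers, the samples lie close to a space of dimension $n/L$. The cubic term of $f$, which creates the small eigenvalues, then spans only about $(n/L)^3$ directions. It behaves as a full-rank noise only if $(n/L)^3\gg n$.

\section{Model and results}

Let $m$, $n_0$ and $L$ depend on $n$, with $m/n\to\gamma\in(0,\infty)$ and $n_0\asymp n$. Put $n_\ell=n$ for $\ell\ge1$. The matrices $W^{(\ell)}\in\R^{n\times n_\ell}$ are independent. Their entries are i.i.d.\ with a fixed sub-Gaussian law of mean $0$ and variance $1$. Given $X\in\R^{n_0\times m}$, define
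\begin{equation}\label{eq:model}
Y^{(0)}=X,\qquad Y^{(\ell+1)}=f\Big(\frac{W^{(\ell)}Y^{(\ell)}}{\sqrt{n_\ell}}\Big),\qquad K_\ell=\frac1{n_\ell}Y^{(\ell)*}Y^{(\ell)} .
\end{equation}
Write $\|\cdot\|_\infty$ for the largest absolute value of an entry. Unless otherwise stated, $X$ is deterministic and
\begin{equation}\label{eq:data}
\|X\|_\infty\le\log n,\qquad \|K_0-I\|_\infty\le n^{-1/2}\log n .
\end{equation}
A matrix with i.i.d.\ standardized sub-Gaussian entries satisfies \eqref{eq:data} with probability tending to one.

The function $f$ is smooth, and it is bounded together with each of its derivatives. With $Z$ a standard Gaussian variable, set
\[
V(q)=\E f(\sqrt qZ)^2,\qquad\alpha(q)=\E f'(\sqrt qZ),\qquad\beta(q)^2=V(q)-q\alpha(q)^2 ,
\]
and
\[
q_0=1,\qquad q_{\ell+1}=V(q_\ell),\qquad \eps_{\ell+1}=\beta(q_\ell)^2 .
\]
Thus $\eps_\ell$ is the variance produced by the nonlinear part of layer $\ell$. The parameters of \cite{BP21} are $\theta_1=V(1)$ and $\theta_2=\alpha(1)^2$. We work under one of two hypotheses.
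\begin{itemize}
\item[(H1)] \emph{Chaotic phase.} $\E f(Z)=0$, $\theta_1=1$ and $|V'(1)|<1$. We put $a=\theta_2\in[0,1)$.
\item[(H2)] \emph{Edge of chaos ($\sigma=1$) or ordered phase ($\sigma<1$).} The function $f$ is odd, $f(x)=\sigma x-bx^3+O(x^5)$ with $0<\sigma\le1$ and $b>0$, and $|f(x)|<\sigma|x|$ for $x\ne0$. We put $a=\sigma^{-4}$.
\end{itemize}
Under (H1), $q_\ell=1$ and $\eps_\ell=1-\theta_2$. Under (H2), Taylor expansion gives $V(q)=\sigma^2q-6\sigma bq^2+O(q^3)$ and $\beta(q)^2\sim6b^2q^3$ as $q\to0$. Therefore
\begin{equation}\label{eq:scales}
q_\ell\sim\frac1{6b\ell},\quad\eps_\ell\sim\frac1{36b\ell^3}\quad\text{if }\sigma=1,\qquad\quad q_\ell\asymp\sigma^{2\ell},\quad\eps_\ell\asymp\sigma^{6\ell}\quad\text{if }\sigma<1 .
\end{equation}

For a probability measure $\mu$ on the compact space $[0,\infty]$, let
\[
d_\mu(\lambda)=\int\frac{x}{x+\lambda}\,d\mu(x),\qquad\lambda>0 .
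\]
This variant of the Stieltjes transform determines $\mu$, and its pointwise convergence is equivalent to weak convergence on $[0,\infty]$. For $a>0$, equation \eqref{eq:perp} means that $d=d_\mu$ satisfies $\gamma d<1$ and
\begin{equation}\label{eq:self}
d\Big(\frac1a+\frac{\lambda}{a(1-\gamma d(\lambda))}\Big)=d(\lambda)-\frac{(1-d(\lambda))(1-\gamma d(\lambda))}{\lambda},\qquad\lambda>0 .
\end{equation}
Put $p=0$ if $a\le1$ and $p=(1-1/a)/\gamma$ if $a>1$. We show in Section \ref{sec:eq} that \eqref{eq:self} has at most one solution with $\mu(\{\infty\})=\min(p,1)$. We call it $\mu_{a,\gamma}$; its existence is part of the statements below. Finally, $\mu_{0,\gamma}=\MP_\gamma$ is the Mar\v{c}enko--Pastur law of mean $1$ and shape $\gamma$.

\begin{theorem}\label{th:chaos}
Assume \textup{(H1)}. There is $c>0$ such that, if $L\to\infty$ and $L\le e^{cn}$, the e.e.d.\ of $K_L/(1-\theta_2)$ converges weakly in probability to $\mu_{\theta_2,\gamma}$. In particular, the limit is $\MP_\gamma$ when $\theta_2=0$.
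\end{theorem}

At logarithmic depth the data are forgotten, and they need not be nearly orthogonal. For a covariance matrix $K$, let $\Psi(K)=\E f(\xi)f(\xi)^*$ with $\xi\sim\mathcal N(0,K)$. Let $\mathcal B$ be the set of $2\times2$ covariance matrices whose iterates under $\Psi$ converge to $I$.

\begin{theorem}\label{th:data}
Assume \textup{(H1)}. Replace the second condition in \eqref{eq:data} by the condition that all $2\times2$ principal submatrices of $K_0$ lie in a fixed compact subset of $\mathcal B$. There are $C,c>0$ such that the conclusion of Theorem \ref{th:chaos} holds for $C\log n\le L\le e^{cn}$.
\end{theorem}

\begin{theorem}\label{th:crit}
Assume \textup{(H2)}, $L\to\infty$ and $L=o(n^{2/3})$. The e.e.d.\ of $K_L/\eps_L$ converges weakly on $[0,\infty]$, in probability, to $\mu_{a,\gamma}$. This law has the following form.
\begin{enumerate}
\item[(i)] If $\sigma=1$, it is carried by $[0,\infty)$ and
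\[
\mu_{1,\gamma}\big((x,\infty)\big)\sim\frac{2\sqrt2}{\pi\sqrt{\gamma x}}\qquad\text{as }x\to\infty .
\]
\item[(ii)] If $\sigma<1$ and $\gamma>1-\sigma^4$, it equals $p\,\delta_\infty+(1-p)\nu$. Here $p=(1-\sigma^4)/\gamma$, and $\nu$ is the image of $\mu_{1,\gamma'}$ under $x\mapsto\sigma^4x$, with $\gamma'=(\gamma-1+\sigma^4)/\sigma^4$. If $\gamma\le1-\sigma^4$, it equals $\delta_\infty$.
\end{enumerate}
\end{theorem}

At the edge of chaos, the limiting e.e.d.\ of $36bL^3K_L$ thus depends neither on $f$ nor on the law of the weights. Depth alone creates a power law: the eigenvalue of rank $un$ is of order $L^{-3}u^{-2}$ for small $u$. A ridge penalty much larger than $L^{-3}$ fits a vanishing share of the targets, although the mean eigenvalue is of order $L^{-1}$. Part (ii) says that the same critical law persists throughout the ordered phase.

The range of depths is optimal. Denote by $\lambda_k(K_L)$ the $k$-th largest eigenvalue, with $\lambda_k=0$ for $k>m$.

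\begin{theorem}\label{th:collapse}
Assume \textup{(H2)} and $L/n^{2/3}\to\infty$. For every $u>1-\sigma^4$, $\lambda_{\lceil un\rceil}(K_L)/\eps_L\to0$ in probability. In particular, if $\sigma=1$, the e.e.d.\ of $L^3K_L$ converges to $\delta_0$.
\end{theorem}

The condition on $V'(1)$ in (H1) plays no role at fixed depth, but it cannot be dropped from Theorem \ref{th:chaos}.

\begin{proposition}\label{pr:unstable}
Let the weights and the data be i.i.d.\ standard Gaussian. Suppose that $V(1)=1$, $V'(1)>1$ and $V(q)<q$ on $(0,1)$. There are $C,c>0$ such that, if $C\log n\le L\le n$, then for every $\delta>0$ the expected proportion of eigenvalues of $K_L$ in $[0,\delta]$ has lower limit at least $c$.
\end{proposition}

Any $f$ with $\theta_1=1$ that vanishes on $[-2,2]$ satisfies these hypotheses, because $q^{-3/2}e^{-x^2/2q}$ has a positive derivative in $q\in(0,1]$ when $|x|\ge2$. One can take such an $f$ odd with $\theta_2=0$. For $\gamma<1$, the Mar\v{c}enko--Pastur invariance then breaks down by depth $C\log n$.

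\begin{remark}
The function $\tanh(\sigma x)$ satisfies (H2) for $\sigma\le1$. For $\sigma>1$, the map $V$ is increasing and $V(q)/q$ has a negative derivative. So $V$ has a unique positive fixed point $q_*$, and the rescaled function $\tanh(\sigma\sqrt{q_*}x)/\sqrt{q_*}$ satisfies (H1). By Hermite expansion, $\Psi$ sends a correlation $\rho$ to one of modulus at most $|\rho|(1-c(1-\rho^2))$, so $\mathcal B$ contains all positive definite matrices. An example of (H1) with $\theta_2=0$ is $\cos(2x)$, centered and normalized.
\end{remark}

\begin{remark}
We do not describe the window $L\asymp n^{2/3}$, and we do not classify the activations with $|V'(1)|\ge1$. Biases and the ReLU are outside our hypotheses.
\end{remark}

The proof follows the spectrum through a bounded number of final layers only. Section \ref{sec:eq} shows that a bound on the mass near infinity is all one needs to know about the earlier layers. Section \ref{sec:one} computes the effect of one layer on the scale $\eps_\ell$. Section \ref{sec:prop} contains the estimates that have to be propagated through the whole network. The results are assembled in Section \ref{sec:proofs}. Throughout, $O^*(\cdot)$ is a bound up to a fixed power of $\log n$.

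\section{The self-consistent equation}\label{sec:eq}

Let $a>0$. Equation \eqref{eq:self} says that the graph of $d$ is invariant under the map
\[
\Theta(\lambda,d)=\Big(\frac1a+\frac\lambda{a(1-\gamma d)},\ d-\frac{(1-d)(1-\gamma d)}\lambda\Big).
\]

\begin{definition}
An orbit $(\lambda_k,d_k)_{k\ge0}$ of $\Theta$ with $\lambda_0>0$ is \emph{admissible} if $0\le d_k<\min(1,1/\gamma)$ for all $k$.
\end{definition}

\begin{lemma}\label{lem:flow}
On an admissible orbit, $\lambda_k\to\infty$ and $d_k$ decreases to a limit $d_\infty\ge p$. For each $\lambda_0$ there is at most one admissible orbit with $d_\infty=p$.
\end{lemma}

\begin{proof}
We have $d_k-d_{k+1}\ge(1-d_0)(1-\gamma d_0)/\lambda_k$. Hence $\sum1/\lambda_k<\infty$ and $\lambda_k\to\infty$. If $d_\infty<p$, then $a(1-\gamma d_\infty)>1$. In that case $\lambda_{k+1}\le1/a+\vartheta\lambda_k$ for some $\vartheta<1$ and all large $k$, which is impossible.

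Now take two admissible orbits with $\tilde\lambda_0=\lambda_0$ and $\tilde d_0>d_0$. The function $(1-d)(1-\gamma d)$ is positive and decreasing on $[0,\min(1,1/\gamma))$. By induction, $\tilde\lambda_k\ge\lambda_k$ and $\tilde d_k-d_k\ge\tilde d_0-d_0$. So the two limits differ.
\end{proof}

This proves the uniqueness of $\mu_{a,\gamma}$. Indeed, the claim is trivial if $p\ge1$. If $p<1$, the orbit of $(\lambda,d_\mu(\lambda))$ is admissible and has limit $d_\mu(\infty)=p$.

\begin{proof}[Proof of (i) and (ii) in Theorem \ref{th:crit}]
Existence is proved in Section \ref{sec:proofs}; for $a=1$ it holds for every $\gamma$, by taking $f=\tanh$.

Let $a=1$. Follow the orbit of $(\lambda,d(\lambda))$ and put $g_k=(1-d_k)/\lambda_k$. The definition of $\Theta$ gives $g_{k+1}=(1-\gamma d_k)g_k=d_k-d_{k+1}$. Since $g_k$ and $d_k$ tend to $0$,
\[
g_0=\sum_{k\ge0}\gamma d_kg_k=\gamma\sum_{k\ge0}\frac{d_k(d_k-d_{k+1})}{1-\gamma d_k}=\frac\gamma2\big(1+O(d_0)\big)\Big(d_0^2+\sum_{k\ge1}g_k^2\Big).
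\]
The last sum is at most $g_0d_0$. As $\lambda\to\infty$ we have $d_0\to0$ and $g_0\sim1/\lambda$, so $d(\lambda)\sim\sqrt{2/(\gamma\lambda)}$. Moreover $d(\lambda)/\lambda=\int_0^\infty\mu_{1,\gamma}((x,\infty))(x+\lambda)^{-2}dx$. Karamata's Tauberian theorem for Stieltjes transforms and the monotone density theorem \cite[Theorems 1.7.4 and 1.7.2]{BGT87} give (i).

For (ii), let $\hat d$ be the transform of $\mu_{1,\gamma'}$ and put $d(\lambda)=p+(1-p)\hat d(a\lambda)$. As $\gamma'=a\gamma(1-p)$, we have
\[
1-d(\lambda)=(1-p)\big(1-\hat d(a\lambda)\big),\qquad a\big(1-\gamma d(\lambda)\big)=1-\gamma'\hat d(a\lambda).
\]
Equation \eqref{eq:self} for $d$ therefore reduces to the equation with parameters $(1,\gamma')$ for $\hat d$. We conclude by uniqueness.
\end{proof}

\section{Limiting e.e.d.\ after one layer}\label{sec:one}

\subsection{Basic definitions}

Put $\eta=n^{-1/3}$ under (H1) and $\eta=n^{-1/7}$ under (H2). Let $e_{ij}^\ell=(K_\ell)_{ij}/q_\ell-\delta_{ij}$.

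\begin{definition}\label{def:reg}
Layer $\ell$ is \emph{controlled} if $\|Y^{(\ell)}\|_\infty\le\sqrt{q_\ell}\log n$ and $\max_{ij}|e^\ell_{ij}|\le\eta$. A sequence of controlled layers, with $\ell=\ell(n)\to\infty$, is \emph{regular} if in addition, under (H2), $\sum_{i\ne j}(e^\ell_{ij})^6=o(n)$.
\end{definition}

We decompose
\begin{equation}\label{eq:dec}
f(\sqrt q\,t)=\alpha(q)\sqrt q\,t+\beta(q)\varphi_q(t),\qquad\E\varphi_q(Z)^2=1,\quad\E Z\varphi_q(Z)=\E\varphi_q'(Z)=0 .
\end{equation}
The functions $V$, $\alpha$ and $\beta^2$ are smooth on $[0,\infty)$, and $\beta>0$ on $(0,\infty)$ because $f$ is not linear. Under (H1), $\E\varphi_q(Z)=O(|q-1|)$. Under (H2), $\varphi_q$ is odd and $\beta(q)^2/q^3$ is smooth and positive on $[0,\infty)$. We also have
\begin{equation}\label{eq:phi}
|\varphi_q^{(r)}(t)|\le C_r(1+|t|)^3,
\end{equation}
uniformly for $q$ near $1$ under (H1), and for $0<q\le2$ under (H2). In the second case this holds because $g(x)=f(x)-\sigma x$ satisfies $|g^{(r)}(x)|\le C_r|x|^{(3-r)_+}$, and $\alpha(q)-\sigma=O(q)$.

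The next lemma is Lindeberg's replacement argument, used twice.

\begin{lemma}\label{lem:lind}
Let $w$ be a row of $W^{(\ell)}$. Let $x,x'\in\R^{n_\ell}$ have entries $O(\log n)$ and norms $O(\sqrt n)$. Put $h=(w\cdot x,w\cdot x')/\sqrt{n_\ell}$, and let $\hat h$ be centered Gaussian with the same covariance. If $F:\R^2\to\R$ and its derivatives of order at most $7$ are bounded by a fixed polynomial, then
\[
\E F(h)-\E F(\hat h)=O^*\Big(n^{-1/2}\max_{|\kappa|=3}|\E\partial^\kappa F(\hat h)|+n^{-1}\Big).
\]
In particular the difference is $O^*(n^{-1/2})$.
\end{lemma}

\begin{proof}
Replace the coordinates of $w$ by Gaussian ones, one at a time. By Taylor's formula, step $k$ contributes
\[
\tfrac16\,\E[w_1^3]\,n_\ell^{-3/2}\,\E(x_k\partial_1+x_k'\partial_2)^3F(h^{[k]})+O^*(n^{-2}),
\]
where $h^{[k]}$ is the hybrid sum without its $k$-th term. This gives the bound $O^*(n^{-1/2})$, using four derivatives, and the same bound holds for hybrid sums. Apply it to $\partial^\kappa F$, after restoring the $k$-th term at a cost $O^*(n^{-1/2})$. We get $\E\partial^\kappa F(h^{[k]})=\E\partial^\kappa F(\hat h)+O^*(n^{-1/2})$, and we sum over $k$.
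\end{proof}

For the rest of this section we fix a deterministic regular sequence of layers. We write $Y=Y^{(\ell)}$, $K=K_\ell$ and $\eps=\eps_{\ell+1}$. Let $\hat Y$ be $Y$ with its columns rescaled to length $\sqrt n$, and let $w$ be a row of $W^{(\ell)}$. Put
\[
h=\frac{\hat Y^*w}{\sqrt n},\quad\varphi_j=\varphi_{K_{jj}},\quad D_\alpha=\diag\alpha(K_{jj}),\quad D_\beta=\diag\beta(K_{jj}),\quad U=\frac{YD_\alpha}{\sqrt n}.
\]
The rows of $Y^{(\ell+1)}$ are independent copies of
\[
y=U^*w+D_\beta\phi,\qquad\phi=(\varphi_j(h_j))_{j\le m}.
\]
Let $\Phi=\E yy^*$. Note that $\beta(K_{jj})^2=\eps(1+O(\eta))$.

\subsection{The population matrix}

\begin{lemma}\label{lem:pop}
The matrix $B=\E w\phi^*$ satisfies $\|B\|_F=O^*(1)$. There is $\Delta\ge0$ with $\Tr\Delta=o(n\eps)$ such that
\[
(1-n^{-1/2})D_\alpha KD_\alpha+\eps I-\Delta\ \le\ \Phi\ \le\ (1+n^{-1/2})D_\alpha KD_\alpha+\eps I+\Delta .
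\]
\end{lemma}

\begin{proof}
Taylor expansion in $w_k$ gives $B_{kj}=n^{-1/2}\hat Y_{kj}\E\varphi_j'(h_j)+O^*(n^{-1})$. By \eqref{eq:dec} and Lemma \ref{lem:lind}, $\E\varphi_j'(h_j)=O^*(n^{-1/2})$. So $B_{kj}=O^*(n^{-1})$, which proves the first claim.

Let $\Gamma=\E\phi\phi^*$. Its diagonal entries are $1+O^*(n^{-1/2})$. For $i\ne j$, apply Lemma \ref{lem:lind} to $F=\varphi_i\otimes\varphi_j$. The correlation of $h_i$ and $h_j$ is $\rho=O(|e_{ij}^\ell|)$. In each third derivative of $F$, one of the two factors is differentiated at most once, and so has Gaussian mean $O(\eta)$. Hence $\E\partial^\kappa F(\hat h)=O(\eta)$ and
\[
\Gamma_{ij}=\sum_{r\ge0}c_{r,i}c_{r,j}\rho^r+O^*(n^{-1/2}\eta),
\]
where the $c_{r,j}$ are the coefficients of $\varphi_j$ in the orthonormal Hermite basis. Under (H1), $c_{0,j}=O(\eta)$ and $c_{1,j}=0$, so the series is $O(\eta^2)$. Under (H2) it is $O(|\rho|^3)$. In both cases regularity gives $\|D_\beta\Gamma D_\beta-\eps I\|_F^2=o(n\eps^2)$.

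Finally,
\[
\Phi=U^*U+(U^*BD_\beta+D_\beta B^*U)+D_\beta\Gamma D_\beta,\qquad U^*U=D_\alpha KD_\alpha .
\]
The bracket lies between $\pm(n^{-1/2}U^*U+n^{1/2}D_\beta B^*BD_\beta)$. We may therefore take
\[
\Delta=|D_\beta\Gamma D_\beta-\eps I|+n^{1/2}D_\beta B^*BD_\beta .\qedhere
\]
\end{proof}

\subsection{Concentration of quadratic forms}

\begin{lemma}\label{lem:quad}
Let $T$ be symmetric with $\|T\|=O(\eps^{-1/2})$ and $\|T\Phi T\|=O(1)$, and let $z=Ty$. Then $\Var(z^*Az)=o(n^2)$, uniformly over $\|A\|\le1$.
\end{lemma}

\begin{proof}
We may assume that $A$ is real symmetric. Since $\E wy^*=U+BD_\beta$ and $\E ww^*=I$, Bessel's inequality gives $(U+BD_\beta)^*(U+BD_\beta)\le\Phi$. With Lemma \ref{lem:pop}, this yields $\|UT\|=O^*(1)$.

Replace $w_k$ by an independent copy $w_k+\delta_k$. Then $z$ changes by $\delta_kJ_k+r_k$, where $J_k$ is the $k$-th column of
\[
J=T\big(U^*+n^{-1/2}D_\beta\diag(\varphi_j'(h_j))\hat Y^*\big)
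\]
and $r_k$ is the second-order Taylor remainder. We have $\|\hat Y^*\hat Y/n\|=O(n\eta)$. By \eqref{eq:phi} and sub-Gaussianity, the following bounds hold in every $L^r$:
\[
\|J\|^2=O^*(n\eta),\quad\|J\|_F^2+|z|^2=O^*(n),\quad\max_k|r_k|^2=O^*(n^{-1}),\quad\delta:=\max_k|\delta_k|=O^*(1).
\]
Since $\sum_k|J_k|^4\le\|J\|^2\|J\|_F^2$, the Efron--Stein inequality gives
\[
\Var(z^*Az)\le C\,\E\Big[\delta^2\|J\|^2|z|^2+|z|^2\sum_k|r_k|^2+\delta^4\|J\|^2\|J\|_F^2+\sum_k|r_k|^4\Big]=O^*(n^2\eta).\qedhere
\]
\end{proof}

\subsection{Weak convergence of the e.e.d.}

We use the theorem of Bai and Zhou \cite[Theorem 1.1]{BZ08} in the following form. Let $z_1,\dots,z_n$ be i.i.d.\ in $\R^m$, with $m/n\to\gamma$. Suppose that $\E zz^*$ has bounded norm and limiting e.e.d.\ $H$, and that $\Var(z^*Az)=o(n^2)$ uniformly over $\|A\|\le1$. Then the e.e.d.\ of $n^{-1}\sum z_iz_i^*$ converges in probability to $\MP_\gamma\boxtimes H$. The transform of this law at $\lambda$ is the unique $d\in[0,1/\gamma)$ such that
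\begin{equation}\label{eq:MP}
d=d_H\big(\lambda/(1-\gamma d)\big).
\end{equation}
In our setting $\Phi/\eps$ is unbounded, and a positive proportion of its eigenvalues may tend to infinity.

\begin{proposition}\label{pr:one}
Suppose that the e.e.d.\ of $K_\ell/\eps_\ell$ converges on $[0,\infty]$ to $\mu$, with $\gamma\mu(\{\infty\})<1$, and with $\mu(\{\infty\})=0$ under \textup{(H1)}. Then the e.e.d.\ of $K_{\ell+1}/\eps_{\ell+1}$ converges in probability to the law $\mu'$ given by \eqref{eq:MP} with $H=1+a\mu$. If $a>0$, then $\Theta$ maps the graph of $d_{\mu'}$ into that of $d_\mu$.
\end{proposition}

\begin{proof}
We have $\alpha(K_{jj})^2\eps_\ell/\eps_{\ell+1}\to a$ uniformly in $j$. The matrix $\Delta/\eps$ is the sum of a matrix of rank $o(n)$ and a matrix of norm $o(1)$. By Lemma \ref{lem:pop}, the e.e.d.\ of $\Phi/\eps$ converges to $H$.

Fix $\lambda>0$. For $t\ge0$, consider the equation
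\[
s=1-\gamma\int\frac{sx}{(s+t)x+\lambda}\,dH(x).
\]
The right side is decreasing in $s$ and increasing in $t$. Its limit as $s\downarrow0$ is positive, even for $t=0$, because $\gamma H(\{\infty\})<1$. So there is a unique root $s_t\in(0,1]$, and $s_t\downarrow s_0>0$ as $t\downarrow0$. The solution of \eqref{eq:MP} is $(1-s_0)/\gamma$.

Fix $t>0$. Put $\Lambda=\lambda\eps I+t\Phi$ and $S=\Lambda^{-1/2}K_{\ell+1}\Lambda^{-1/2}$. By Lemma \ref{lem:quad}, the Bai--Zhou theorem applies to the vectors $z_i=\Lambda^{-1/2}y_i$. It gives, in probability,
\[
m^{-1}\Tr S(S+1)^{-1}\to(1-s_t)/\gamma .
\]
Let $d_n=m^{-1}\Tr K_{\ell+1}(K_{\ell+1}+\lambda\eps)^{-1}$ and $\xi=n^{-1}\Tr\Phi(K_{\ell+1}+\Lambda)^{-1}$. Then
\begin{equation}\label{eq:sand}
\frac1m\Tr S(S+1)^{-1}\le d_n\le\frac1m\Tr S(S+1)^{-1}+\frac nm\,t\xi .
\end{equation}
The first inequality holds because the eigenvalues of $S$ are at most those of $K_{\ell+1}/(\lambda\eps)$. The second follows from
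\[
m(1-d_n)\ge\lambda\eps\Tr(K_{\ell+1}+\Lambda)^{-1}=\Tr(S+1)^{-1}-nt\xi .
\]

It remains to bound $\xi$. Let $\xi_i=n^{-1}z_i^*(S-n^{-1}z_iz_i^*+1)^{-1}z_i$. By the Sherman--Morrison formula, $\Tr S(S+1)^{-1}=\sum_i\xi_i/(1+\xi_i)$. By Lemma \ref{lem:quad} and the rank-one perturbation bound, $\xi_i-\xi\to0$ in $L^1$. Hence $\xi/(1+\xi)\to1-s_t$, and $\xi\le1/s_0$ with probability tending to one. Letting $t\downarrow0$ in \eqref{eq:sand} gives $d_n\to(1-s_0)/\gamma$.

For the last claim, put $d=d_{\mu'}(\lambda)$ and $\kappa=\lambda/(1-\gamma d)$. Then \eqref{eq:MP} reads $1-d=\frac\kappa{\kappa+1}\big(1-d_\mu(\frac{\kappa+1}a)\big)$, which is the stated relation.
\end{proof}

\section{Propagation through multiple layers}\label{sec:prop}

\subsection{The last layers are regular}

\begin{lemma}\label{lem:reg}
Under the hypotheses of Theorem \ref{th:chaos}, \ref{th:data} or \ref{th:crit}, and for each fixed $k$, the layers $L-k$ form a regular sequence on events of probability tending to one.
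\end{lemma}

\begin{proof}[Proof under \textup{(H1)}]
Let $e=\|K-I\|_\infty$ be small. Then $\Psi(K)_{jj}-1=V'(1)(K_{jj}-1)+O(e^2)$. By Hermite expansion, $\Psi(K)_{ij}=\theta_2K_{ij}+O(e^2)$ for $i\ne j$. So there are $\kappa<1$ and $\delta_0>0$ such that
\[
\|\Psi(K)-I\|_\infty\le\kappa\|K-I\|_\infty\qquad\text{whenever }\|K-I\|_\infty\le\delta_0 .
\]
Since $f$ is bounded, Lemma \ref{lem:lind} and Hoeffding's inequality show that
\[
\|K_{\ell+1}-\Psi(K_\ell)\|_\infty\le t+O^*(n^{-1/2})
\]
outside an event of conditional probability at most $2m^2e^{-c'nt^2}$.

Under \eqref{eq:data}, we have $\|K_0-I\|_\infty\le\delta_0$. In Theorem \ref{th:data}, the same bound is reached after a fixed number of layers, by compactness and the continuity of $\Psi$. Taking $t=(1-\kappa)\delta_0/2$, we see that it then persists for $e^{cn}$ layers with probability tending to one.

Now take $t=n^{-1/2}\log n$ in the last $C_1\log n$ layers, with $C_1$ large. The contraction gives $\|K_{L-k}-I\|_\infty\le\eta$. If $L\le C_1\log n$, we use this value of $t$ from the first layer on, together with \eqref{eq:data}.
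\end{proof}

\begin{proof}[Proof under \textup{(H2)}]
Fix $i$ and $j$, possibly equal, and write $e_\ell=e^\ell_{ij}$. Let $\mathcal G_\ell$ be the event that layers $0,\dots,\ell$ are controlled. Let $\E_\ell$ denote conditional expectation given these layers. We work on $\mathcal G_\ell$.

In the product of two expressions \eqref{eq:dec}, the bilinear term has exactly its Gaussian expectation. The other terms carry a factor $O(q_\ell^2)$. By Lemma \ref{lem:lind},
\[
\E_\ell(K_{\ell+1})_{ij}=\Psi(K_\ell)_{ij}+O^*(q_\ell^2n^{-1/2}).
\]
Let $v(q)=V(q)/q$, which is smooth and positive on $[0,2]$. For $i\ne j$, the oddness of $f$ and the Cauchy--Schwarz inequality on Hermite coefficients give
\[
|\Psi(K)_{ij}|\le|K_{ij}|\sqrt{v(K_{ii})v(K_{jj})}.
\]
For $i=j$ we have $\Psi(K)_{jj}=V(K_{jj})$. Moreover $|V'(q)|/v(q)\le1+Cq$ on $(0,1]$, and this improves to $1+Cq^2$ when $\sigma=1$, since $b>0$. As $q_{\ell+1}=q_\ell v(q_\ell)$, we obtain in both cases
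\[
|\E_\ell e_{\ell+1}|\le(1+c_\ell)|e_\ell|+r_\ell,\qquad r_\ell=O^*(q_\ell n^{-1/2}).
\]
Here $c_\ell=Cq_\ell$ if $\sigma<1$, and $c_\ell=C(q_\ell^2+\eta q_\ell)$ if $\sigma=1$. By \eqref{eq:scales}, the products $A_\ell=\prod_{k<\ell}(1+c_k)$ are bounded for $\ell\le L$, and $\sum_{\ell<L}r_\ell=O^*(n^{-1/2})$.

Since $|f(x)|\le|x|$, the variable $e_{\ell+1}-\E_\ell e_{\ell+1}$ is conditionally an average of $n$ independent centered variables with bounded sub-exponential norm. Its Laplace transform at $t$ is therefore at most $e^{Ct^2/n}$ for $|t|\le cn$. Put $L'=\max(L,\sqrt n)$ and $t=\sqrt{n/L'}$. On $\mathcal G_\ell$,
\[
\E_\ell\cosh(te_{\ell+1}/A_{\ell+1})\le e^{C/L'+tr_\ell}\cosh(te_\ell/A_\ell).
\]
As $t\le n^{1/4}$, iteration and \eqref{eq:data} give
\begin{equation}\label{eq:cosh}
\E\big[\mathbf 1_{\mathcal G_{\ell-1}}\cosh(te_\ell/A_\ell)\big]\le C,\qquad1\le\ell\le L .
\end{equation}
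We have $t\eta\ge n^{1/42}$ for large $n$. So the event $\mathcal G_{\ell-1}\cap\{|e_\ell|>\eta\}$ has probability at most $C\exp(-cn^{1/42})$. By sub-Gaussianity, on $\mathcal G_{\ell-1}$ a given entry of $Y^{(\ell)}$ exceeds $\sqrt{q_\ell}\log n$ with probability at most $2e^{-c(\log n)^2}$. A union bound gives $\mathbb P(\mathcal G_L)\to1$.

Finally, \eqref{eq:cosh} implies
\[
\E\Big[\mathbf 1_{\mathcal G_{\ell-1}}\sum_{i\ne j}(e_{ij}^\ell)^6\Big]\le Cm^2(L'/n)^3=o(n),
\]
because $L'=o(n^{2/3})$. We conclude by Markov's inequality.
\end{proof}

\subsection{Distance to matrices of lower rank}

For an $n\times m$ random matrix $Y$, let $\dist_k(Y)$ be its Frobenius distance to the matrices of rank at most $k$. Put
\[
\rk Yk=\Big(\frac1{nm}\E\dist_k(Y)^2\Big)^{1/2}.
\]
Then $\rk{Y+Y'}{k+r}\le\rk Yk+\rk{Y'}r$, and $\rk Yk$ does not increase when columns are set to zero. The factor $1-u$ in the next lemma is the one that appears in Newman's law for Lyapunov exponents \cite{New86}.

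\begin{lemma}\label{lem:rank}
Let $W,W_1,\dots,W_\tau$ be $n\times n$ weight matrices, independent of each other and of $Y$.
\begin{enumerate}
\item[(i)] Fix $u\in(0,1)$. Uniformly in $Y$ and $k\ge un$, $\rk{WY/\sqrt n}k^2\le(1-u+o(1))\rk Yk^2$.
\item[(ii)] If $P=n^{-\tau/2}W_\tau\cdots W_1$ and $r\ge1$, then $\rk{PY}r^2\le\frac{2en}{r\tau}\rk Y0^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $Y$ is deterministic and $k\le n$.

(i) Let $E$ be the span of the first $k$ left singular vectors of $Y$. We approximate $WY$ by projecting its columns onto $WE$. It is then enough to show that $\E\dist(Wx,WE)^2\le(1-u+o(1))n$ for every unit vector $x\perp E$.

Let the columns of $O$ be $\lceil un\rceil$ orthonormal vectors of $E$. Put $A=WO$, with rows $a_i$, and $z=Wx$. Fix $\lambda>0$ and let $c$ minimize $|z-Ac|^2+\lambda n|c|^2$. The minimum equals $z\cdot(z-Ac)$, and it is at least $\dist(z,WE)^2$. Let $A_{(i)}$ and $c_{(i)}$ be the same objects with row $i$ removed. The leave-one-out formula gives
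\[
z\cdot(z-Ac)=\sum_{i=1}^n\frac{z_i(z_i-a_i\cdot c_{(i)})}{1+\xi_i},\qquad\xi_i=a_i^*(A_{(i)}^*A_{(i)}+\lambda n)^{-1}a_i .
\]
Each numerator has mean $1$, since $\E z_ia_i=O^*x=0$. It is bounded in $L^2$, since $|c_{(i)}|^2\le|z|^2/(\lambda n)$.

The vectors $a_i$ are isotropic and satisfy $\Var(a_i^*Ma_i)=O(n\|M\|^2)$. By the Bai--Zhou theorem, $\xi_i$ converges in probability to a constant $\xi$. The identity $\sum_i\xi_i/(1+\xi_i)=\Tr A^*A(A^*A+\lambda n)^{-1}$ shows that $1/(1+\xi)=1-u\,d_{\MP_u}(\lambda)$. Hence $n^{-1}\E\,z\cdot(z-Ac)$ converges to this number, along any sequence of choices of $O$ and $x$. It tends to $1-u$ as $\lambda\downarrow0$.

(ii) Let $\mathsf e_j$ be the $j$-th elementary symmetric function of the eigenvalues. By the Cauchy--Binet formula and the independence of the rows of $W$,
\[
\E\,\mathsf e_j(Y^*W^*WY/n)=\frac{n(n-1)\cdots(n-j+1)}{n^j}\,\mathsf e_j(Y^*Y)\le e^{-j(j-1)/2n}\,\mathsf e_j(Y^*Y).
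\]
Moreover $\mathsf e_j(Y^*Y)\le\|Y\|_F^{2j}/j!$. The $j$-th singular value $s_j$ of $PY$ satisfies $s_j^{2j}\le\mathsf e_j(Y^*P^*PY)$. By Jensen's inequality,
\[
\E s_j^2\le\frac ej\,e^{-\tau(j-1)/2n}\|Y\|_F^2 .
\]
We sum over $j>r$.
\end{proof}

Assume (H2), with any sequence $L\to\infty$, and fix $M\ge1$. Let $\ell_0=1$ if $\sigma<1$, and $\ell_0=\lfloor L/2\rfloor$ if $\sigma=1$. For $\ell\ge\ell_0$, let $\sY^{(\ell)}$ be $Y^{(\ell)}$ with column $j$ set to zero if $(K_t)_{jj}>Mq_t$ for some $t\in[\ell_0,\ell]$. We say that such a column is \emph{erased}. Since $f(0)=0$,
\begin{equation}\label{eq:stop}
\sY^{(\ell+1)}=\big(\sigma H^{(\ell)}+g(H^{(\ell)})\big)Q_{\ell+1},\qquad H^{(\ell)}=W^{(\ell)}\sY^{(\ell)}/\sqrt n ,
\end{equation}
where $g(x)=f(x)-\sigma x$ and the $Q_\ell$ are decreasing diagonal projections. As $|g(x)|\le C|x|^3$, sub-Gaussianity gives
\begin{equation}\label{eq:g}
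\rk{g(H^{(\ell)})}0\le C(Mq_\ell)^{3/2}.
\end{equation}

\begin{lemma}\label{lem:stop}
The expected proportion of columns erased up to layer $L$ is at most $C/M$. For $u\in(1-\sigma^4,1)$ there is $C_{M,u}$ such that, for each fixed $N$ and all large $n$,
\[
\rk{\sY^{(L-N)}}{\lceil un\rceil}\le C_{M,u}\,q_{L-N}^{3/2}.
\]
\end{lemma}

\begin{proof}
Fix a column and put $x_\ell=(K_\ell)_{jj}$. Since $|f(x)|\le\sigma|x|$, the sequence $\sigma^{-2\ell}x_\ell$ is a nonnegative supermartingale. For $\sigma<1$, the first claim follows from the maximal inequality and \eqref{eq:scales}.

For $\sigma=1$, we have $x^2-f(x)^2\ge c\min(x^4,1)$. A sub-Gaussian variable of variance one exceeds $1/2$ in modulus with probability bounded below, and $x_\ell$ is bounded. So $\E_\ell x_{\ell+1}\le x_\ell-cx_\ell^2$. By Jensen's inequality, $\E x_{\ell_0}\le C/L$. As $q_t\ge c/L$ for $t\le L$, the maximal inequality again gives the first claim.

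Put $b_\ell=q_\ell^{-3/2}\rk{\sY^{(\ell)}}{\lceil un\rceil}$. By \eqref{eq:stop}, \eqref{eq:g} and Lemma \ref{lem:rank}(i),
\begin{equation}\label{eq:rec}
b_{\ell+1}\le\Big(\frac{q_\ell}{q_{\ell+1}}\Big)^{3/2}\Big(\sigma\sqrt{1-u+o(1)}\;b_\ell+CM^{3/2}\Big).
\end{equation}
We have $q_\ell/q_{\ell+1}\to\sigma^{-2}$ and $\sqrt{1-u}<\sigma^2$. So there are $\vartheta<1$ and $\ell_1$ such that $b_{\ell+1}\le\vartheta b_\ell+C'$ for $\ell\ge\max(\ell_0,\ell_1)$ and large $n$. At the starting layer we use the trivial bound $b_\ell\le\sqrt M/q_\ell$. It is $O(1)$ if $\sigma<1$. It is $O(L)$ if $\sigma=1$, and then at least $L/2-N$ steps remain.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Proof of Theorems \ref{th:chaos}, \ref{th:data} and \ref{th:crit}}

Let $\mu_k^n$ be the e.e.d.\ of $K_{L-k}/\eps_{L-k}$. We first claim that for every $\delta>0$ there is $\Lambda_\delta$, independent of $k$, such that
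\begin{equation}\label{eq:tail}
\limsup_{n\to\infty}\E\big(d_{\mu_k^n}(\Lambda_\delta)-p\big)_+\le\delta .
\end{equation}
Under (H1) this is clear, because $\Tr K_\ell\le m\sup f^2$. Under (H2), let $R$ be the number of erased columns. The eigenvalues of $K_{L-k}$ after the first $\lceil un\rceil+R$ have sum at most $\dist_{\lceil un\rceil}(\sY^{(L-k)})^2/n$. Thus
\[
d_{\mu_k^n}(\Lambda)\le\frac{\lceil un\rceil+R}m+\frac{\dist_{\lceil un\rceil}(\sY^{(L-k)})^2}{nm\,\eps_{L-k}\,\Lambda}.
\]
Recall that $\eps_\ell\asymp q_\ell^3$ and $p=(1-\sigma^4)/\gamma$. Lemma \ref{lem:stop} gives \eqref{eq:tail} if we take $u$ close to $1-\sigma^4$, then $M$ large, then $\Lambda$ large.

The sequence $(\mu_k^n)_{k\ge0}$ takes values in a compact space. Let $(\mu_k)_{k\ge0}$ be a subsequential limit in distribution. By \eqref{eq:tail}, almost surely $\mu_k(\{\infty\})\le p$ for all $k$, and we have $\gamma p<1$. Proposition \ref{pr:one} holds along every deterministic regular sequence. By Lemma \ref{lem:reg} and Skorokhod's representation, we may apply it conditionally on layer $L-k-1$. Hence, almost surely, $\mu_k$ is given by \eqref{eq:MP} with $H=1+a\mu_{k+1}$, for every $k$. If $a=0$, this says that $\mu_0=\MP_\gamma$ and we are done.

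Let $a>0$ and fix $\lambda>0$. The orbit $(\lambda_k,d_k)$ of $(\lambda,d_{\mu_0}(\lambda))$ under $\Theta$ satisfies $d_k=d_{\mu_k}(\lambda_k)$. It is admissible unless $\mu_0=\delta_\infty$. If $p\ge1$, Lemma \ref{lem:flow} shows that there is no admissible orbit, so $\mu_0=\delta_\infty$ as claimed.

If $p<1$, the orbit is admissible, so $\lambda_k\to\infty$ and $d_\infty\ge p$. Since transforms are decreasing, $d_\infty\le\liminf_kd_{\mu_k}(\Lambda_\delta)$. Fatou's lemma and \eqref{eq:tail} give $\E(d_\infty-p)\le\delta$ for every $\delta$. So $d_\infty=p$ almost surely.

By Lemma \ref{lem:flow}, $d_{\mu_0}(\lambda)$ is therefore a deterministic number, which depends only on $\lambda$, $a$ and $\gamma$. The same argument applies to $\mu_1$, so $\mu_1=\mu_0$. This law solves \eqref{eq:self} and has mass $d_\infty=p$ at infinity. It is $\mu_{a,\gamma}$, and all subsequential limits coincide. \hfill$\square$

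\subsection{Proof of Theorem \ref{th:collapse}}

We may assume $u<1$. Fix $1-\sigma^4<u_1<u_2<u$, a level $M$, an integer $N$ and $\delta\in(0,1/4)$. The constants $C_M$ below do not depend on $N$ or $\delta$. Since $L\gg n^{2/3}$, we can choose integers $r\ge1$ with
\[
r^3=o(n),\qquad rL/n\to\infty .
\]

\emph{The features are close to rank $r$.} Let $L-N\le\ell<L$ and $s=\ell-\lfloor\delta L\rfloor$. Put $P_t=n^{-(\ell-t)/2}W^{(\ell-1)}\cdots W^{(t)}$, with $P_\ell=I$. Iterating \eqref{eq:stop} gives
\[
\sY^{(\ell)}=\Big(\sigma^{\ell-s}P_s\sY^{(s)}+\sum_{t=s}^{\ell-1}\sigma^{\ell-t-1}P_{t+1}\,g(H^{(t)})\Big)Q_\ell .
\]
The matrix $P_{t+1}$ is independent of $H^{(t)}$, so it preserves $\rk{g(H^{(t)})}0$. By \eqref{eq:scales}, $\sigma^{2(\ell-t)}q_t\le Cq_\ell$ for $s\le t\le\ell$. Lemma \ref{lem:rank}(ii) and \eqref{eq:g} give, for large $n$,
\begin{equation}\label{eq:low}
\rk{\sY^{(\ell)}}r\le C_M\sqrt{q_\ell}\,\Big(\sqrt{\frac n{r\delta L}}+\sum_{t=s}^{\ell-1}q_t\Big)\le C_M\,\delta\sqrt{q_\ell}.
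\end{equation}

\emph{The nonlinear term is close to rank $r^3$.} Take a best approximation of $\sY^{(\ell)}$ of rank at most $r$. Set to zero those of its columns whose squared error exceeds $\delta nq_\ell$, and call the result $\tilde Y$. By \eqref{eq:low}, the expected proportion of such columns is at most $C_M\delta$.

The matrix $\tilde H=W^{(\ell)}\tilde Y/\sqrt n$ has rank at most $r$, so its entrywise cube has rank at most $r^3$. Given the previous layers, the entries of $H^{(\ell)}$ and of $H^{(\ell)}-\tilde H$ are sub-Gaussian. Also $g(x)=-bx^3+O(|x|^5)$. Hence the conditional mean square of $g(H^{(\ell)}_{ij})+b\tilde H_{ij}^3$ is at most $C_M(\delta q_\ell^3+q_\ell^5)$ in the columns that were kept, and at most $C_Mq_\ell^3$ in the others. For large $n$, this gives
\begin{equation}\label{eq:cube}
\rk{g(H^{(\ell)})}{r^3}\le C_M\sqrt\delta\,q_\ell^{3/2}.
\end{equation}

\emph{Conclusion.} Run the recursion \eqref{eq:rec} over the last $N$ layers, with $u_1$ in place of $u$. We start from Lemma \ref{lem:stop}, we use \eqref{eq:cube} in place of \eqref{eq:g}, and we raise the rank by $r^3$ at each step. This yields
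\[
\rk{\sY^{(L)}}{\lceil u_1n\rceil+Nr^3}\le C_M(\vartheta^N+\sqrt\delta)\,q_L^{3/2}.
\]
Since $Nr^3=o(n)$, and since $N$ and $\delta$ are arbitrary, we get $\rk{\sY^{(L)}}{\lceil u_2n\rceil}^2=o(\eps_L)$ for each $M$.

With probability at least $1-C/M$, at most $(u-u_2)n/2$ columns are erased. On this event, for large $n$,
\[
\frac{(u-u_2)n}4\,\lambda_{\lceil un\rceil}(K_L)\le\frac1n\dist_{\lceil u_2n\rceil}(\sY^{(L)})^2 .
\]
The right side is $o(n\eps_L)$ in probability. We finish by letting $M\to\infty$. \hfill$\square$

\subsection{Proof of Proposition \ref{pr:unstable}}

Fix a column and put $x_\ell=(K_\ell)_{jj}$. Since the weights are Gaussian, $x_{\ell+1}=V(x_\ell)+\xi_\ell$, where $\xi_\ell$ is conditionally an average of $n$ independent bounded centered variables. By compactness there is $\kappa>0$ such that $1-V(q)\ge(1+2\kappa)(1-q)$ on $[1/2,1]$.

Choose $M$ large. By Chebyshev's inequality, with probability at least $1/2$ given $x_0$, we have $\xi_\ell\le\kappa M(1+\kappa)^\ell/\sqrt n$ for all $\ell$. By the central limit theorem, $1-x_0\ge M/\sqrt n$ with probability bounded below. On the intersection of these two events, $1-x_\ell\ge M(1+\kappa)^\ell/\sqrt n$ until $x_\ell$ falls below $1/2$. This takes $O(\log n)$ steps.

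By Hoeffding's inequality, $\max_{\ell\le n}|\xi_\ell|\le n^{-1/3}$ with probability tending to one. For each $\delta\in(0,1/2)$ there is $c_\delta>0$ such that $V(q)\le\max(q,\delta)-c_\delta$ on $[0,1/2]$. So, after a bounded number of further steps, $x_\ell$ stays below $\delta$ up to time $n$. We obtain $\liminf\mathbb P(x_L\le\delta)\ge c$, with $c>0$ independent of $\delta$.

If $k$ diagonal entries of $K_L$ are at most $\delta$, the corresponding principal submatrix has at least $k/2$ eigenvalues in $[0,2\delta]$. By interlacing, so does $K_L$. \hfill$\square$

\begin{thebibliography}{FMPW26}\small

\bibitem[BZ08]{BZ08} Z. Bai and W. Zhou, \emph{Large sample covariance matrices without independence structures in columns}, Statist. Sinica \textbf{18} (2008), 425--442.

\bibitem[BKS25]{BKS25} S. Belinschi, B. Ko{\l}odziejek and K. Szpojankowski, \emph{Free perpetuities I: existence, subordination and tail asymptotics}, arXiv preprint (2025).

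\bibitem[BP21]{BP21} L. Benigni and S. P\'ech\'e, \emph{Eigenvalue distribution of some nonlinear models of random matrices}, Electron. J. Probab. \textbf{26} (2021); arXiv:1904.03090.

\bibitem[BGT87]{BGT87} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem[CL26]{CL26} G. Chen and X. Lyu, \emph{Tracy--Widom law for sample covariance matrices under quadratic form concentration}, arXiv:2610.41416.

\bibitem[Cho23]{Cho23} C. Chouard, \emph{Deterministic equivalent of the conjugate kernel matrix associated to artificial neural networks}, arXiv preprint (2023).

\bibitem[FMPW26]{FMPW26} Z. Fan, R. Ma, E. Paquette and Z. Wang, \emph{Anisotropic local law for non-separable sample covariance matrices}, arXiv:2602.17960.

\bibitem[FW20]{FW20} Z. Fan and Z. Wang, \emph{Spectra of the conjugate kernel and neural tangent kernel for linear-width neural networks}, NeurIPS (2020); arXiv:2005.11879.

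\bibitem[Han24]{Han24} B. Hanin, \emph{Random fully connected neural networks as perturbatively solvable hierarchies}, J. Mach. Learn. Res. \textbf{25} (2024).

\bibitem[HJ26]{HJ26} B. Hanin and T. Jiang, \emph{Bayesian inference with shaped deep non-linear MLPs}, arXiv:2605.30860.

\bibitem[HDR19]{HDR19} S. Hayou, A. Doucet and J. Rousseau, \emph{On the impact of the activation function on deep neural networks training}, ICML (2019).

\bibitem[JDB23]{JDB23} A. Joudaki, H. Daneshmand and F. Bach, \emph{On bridging the gap between mean field and finite width in deep random multilayer perceptron with batch normalization}, ICML (2023).

\bibitem[LNR22]{LNR22} M. Li, M. Nica and D. Roy, \emph{The neural covariance SDE: shaped infinite depth-and-width networks at initialization}, NeurIPS (2022).

\bibitem[LLC18]{LLC18} C. Louart, Z. Liao and R. Couillet, \emph{A random matrix approach to neural networks}, Ann. Appl. Probab. \textbf{28} (2018), 1190--1248.

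\bibitem[New86]{New86} C. M. Newman, \emph{The distribution of Lyapunov exponents: exact results for random matrices}, Comm. Math. Phys. \textbf{103} (1986), 121--126.

\bibitem[P\'ec19]{Pec19} S. P\'ech\'e, \emph{A note on the Pennington--Worah distribution}, Electron. Commun. Probab. \textbf{24} (2019), no. 66.

\bibitem[PW17]{PW17} J. Pennington and P. Worah, \emph{Nonlinear random matrix theory for deep learning}, NeurIPS (2017).

\bibitem[PLR+16]{PLR16} B. Poole, S. Lahiri, M. Raghu, J. Sohl-Dickstein and S. Ganguli, \emph{Exponential expressivity in deep neural networks through transient chaos}, NeurIPS (2016).

\bibitem[SGGS17]{SGGS17} S. Schoenholz, J. Gilmer, S. Ganguli and J. Sohl-Dickstein, \emph{Deep information propagation}, ICLR (2017).

\end{thebibliography}
\end{document}
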